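# Optimal Attacks on Second-Order Authentication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak, Crubillé and Dal Lago showed that no deterministic procedure can securely hash or authenticate a function by evaluating it at polynomially many points. Their adversary finds two colliding functions at distance 0.1 from each other and from all of its queries. We determine exactly which distances are achievable. The constant 0.1 can be replaced by every constant below 2/3, and not by 2/3. A single forgery can be placed at distance $1-\eta$ from all queries in polynomial time, and the optimal degree of the polynomial is $\Theta(1/\eta)$. For the original distances we give an attack whose query count is independent of the tag length and nearly optimal for small error. Finally, given verification queries, we extend the impossibility of authentication to randomized and quantum schemes.

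## 1. Setting and previous results

A *message* is a function $f:\Omega\to\{\pm1\}$, where $\Omega=\{0,1\}^r$. Let $H(f,g)$ be the fraction of points at which $f$ and $g$ differ. A *$q$-functional* is a map $F$ from messages to tags, computed by a deterministic procedure that adaptively evaluates the message at no more than $q$ points.

An adversary submits messages $f$, called *queries*, and receives $F(f)$. Its output is

- an *$(\alpha,\beta)$-collision* if it is a pair $g,h$ with $F(g)=F(h)$, $H(g,h)\ge\alpha$, and $H(f,g),H(f,h)\ge\beta$ for every query $f$;
- a *$\beta$-forgery* if it is a pair $g,v$ with $F(g)=v$ and $H(f,g)\ge\beta$ for every query $f$.

**Theorem** (main theorem of [BCD], §4.2 of the long version). *Let $r=n$, and let $q$ and the tag length $L$ be polynomial in $n$. For every $\delta>0$, a probabilistic polynomial-time adversary finds a $(0.1,0.1)$-collision of any $q$-functional with probability at least $1-\delta$.*

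The game model of [BCD] also lets an adversary watch which points $F$ evaluates. With that information one query suffices, since the message can be changed freely elsewhere. The substance of the theorem is that its adversary does not use this information, as the authors point out. **All adversaries in this paper likewise see only the answers to their queries.** Our upper bounds therefore hold in the game model too. Our lower bounds concern these black-box adversaries.

I know of no later strengthening of this theorem. Existing methods give the following.

- The proof in [BCD] samples $g,h$ uniformly from a subcube. It extends to any constant below $1/2$, but not to constants above $1/2$. Its query count is an unspecified polynomial in $q$, $L$ and $1/\delta$.
- The certificate-finding algorithm of Blanc, Lange and Tan [BLT21] queries uniformly random points, so it also stops at $1/2$.
- Gopalan et al. [GNSTW] recover an $N$-variable Boolean function of sensitivity $s$ from its values on a Hamming ball of radius $2s$. This passes $1/2$, but with a number of queries exponential in $q$.

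Randomized schemes are not covered by [BCD]. Naor and Rothblum [NR] prove lower bounds for sublinear authentication in a different model, with an encoded file and a secret fingerprint.

## 2. New results

Throughout, $q\ge1$, $\eta,\delta\in(0,1/2]$, and $\Lambda=q/(\eta\delta)$. Theorems 1 and 4 assume $2^r\ge\Lambda^{C}$ for an absolute constant $C$. If $\Lambda$ is polynomial in $n$, this holds for large $n$ whenever $r=\omega(\log n)$, and in particular for $r=n$.

**Theorem 1 (optimal distances).** *For every $\alpha\in[0,1]$ there is an adversary making $\Lambda^{O(1/\eta)}$ queries with the following property. Against every $q$-functional, with probability at least $1-\delta$, it outputs $g,h,v$ such that*
$$F(g)=F(h)=v,\qquad H(g,h)\ge\alpha-\eta,\qquad H(f,g),\,H(f,h)\ge1-\tfrac\alpha2-\eta$$
*for every query $f$.*

All our adversaries run in time polynomial in their query bound, $\Lambda$, $r$ and the tag length.

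**Corollary 2 (exact range).** *Fix $\alpha,\beta\in(0,1]$. The theorem of [BCD] holds for black-box adversaries with $(\alpha,\beta)$ in place of $(0.1,0.1)$ if and only if*
$$\alpha<1\quad\text{and}\quad\alpha+2\beta<2 .$$
*In particular, 0.1 can be replaced by a constant $c>0$ exactly when $c<2/3$.*

With $\alpha=0$, Theorem 1 predicts the tag of a message that disagrees with every query on a $1-\eta$ fraction of the domain. The next theorem shows that this needs an exponent of at least $1/\eta-1$. So the exponent $O(1/\eta)$ is optimal up to a constant factor.

**Theorem 3 (lower bound).** *Fix $\alpha,\beta\in(0,1)$ and $0<\kappa<\max\{1,\beta/(1-\beta)\}$. There are $c_1,c_2>0$ such that the following holds for all $\delta\le1/20$ and $q\ge c_1\ln(1/\delta)$. An adversary that finds an $(\alpha,\beta)$-collision of every $q$-functional with probability at least $1-\delta$ needs at least $c_2(q/\delta)^\kappa$ queries. The same holds for $\beta$-forgeries.*

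Below distance $1/2$ there is a much cheaper attack, which can also start from any given message.

**Theorem 4 (fast attack).** *There is an adversary that, given any message $x$, makes*
$$O(q^2\log\Lambda+q/\delta)$$
*queries to any $q$-functional and, with probability at least $1-\delta$, outputs a $(1-\eta,\frac12-\eta)$-collision $g,h$ with $F(g)=F(h)=F(x)$.*

For inverse-polynomial $\delta\le1/q$, Theorems 3 and 4 show that the original $(0.1,0.1)$-collision problem has query complexity $(q/\delta)^{1+o(1)}$.

The last result removes determinism. A *$(q,L)$-scheme* has a random key and two procedures:

- The tagger is an arbitrary randomized procedure with unlimited access to the message. It outputs $L\ge1$ bits.
- The verifier is stateless. Given the key and a tag, it makes at most $q$ randomized or quantum queries to the message, and accepts or rejects.

The scheme has *completeness* $c$ if, for every message, an honest tag is accepted with probability at least $c$.

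**Theorem 5 (randomized and quantum schemes).** *Suppose $2^r\ge288Lq^2/(\eta\delta)^2$. There is a classical adversary with the following property against every $(q,L)$-scheme of completeness $c$. It requests the tag $t$ of one message $f$, makes $\mathrm{poly}(q,L,1/\eta,1/\delta)$ verification queries, and outputs $g$. With probability at least $c-\delta$, we have $H(f,g)\ge1-\eta$ and the verifier accepts $(g,t)$.*

In Theorem 5, as is usual for authentication, the forgery is compared with the tagged message and not with the verification queries. Section 7 also shows that verification queries are necessary.

### Conventions

Let $N\le2^r$ be a power of two. Split $\Omega$ into $N$ equal blocks according to the first $\log_2N$ bits. Identify $y\in\{\pm1\}^N$ with the message equal to $y_i$ on block $i$. This preserves normalized distances, and a $q$-functional becomes a decision tree of depth at most $q$ on $\{\pm1\}^N$. The same reduction is used in [BCD].

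We write $y^I$ for $y$ with the coordinates in $I$ negated, and $y^i=y^{\{i\}}$. In Sections 4 and 6, $N$ is the least power of two with $N\ge\Lambda^C$, where $C$ is a sufficiently large absolute constant.

Parameters are rational. We describe random choices as exact. Implementing them with polynomially many fair coins adds an exponentially small error, which is absorbed by adjusting constants.

## 3. Estimating a mean from inside one ball

To pass distance $1/2$, we keep all queries close to a single point. We first show that such queries suffice to estimate averages over the whole cube, provided the centre is random. The argument is in the spirit of the robust local inverse of Moitra and Saks [MS].

**Lemma 6.** *Let $0<\xi\le1/2$ and let $J\ge1$ be an integer. For $j\in[J]$ put*
$$\rho_j=1-\frac\xi2\Big(1+\frac jJ\Big),\qquad c_j=(1-\rho_j^2)\prod_{l\ne j}\frac{\rho_l(1-\rho_l\rho_j)}{\rho_l-\rho_j}.$$
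*Then $\sum_j|c_j|\le(8e)^J$, and for every integer $k\ge0$,*
$$\Big|\sum_jc_j\rho_j^k-\mathbf 1_{k=0}\Big|\le e^{-\xi J/2}.$$

*Proof.* Let $b(w)=\prod_j(\rho_j-w)/(1-\rho_jw)$. This function has modulus 1 on the unit circle, no poles in the closed unit disc, and simple zeros at the $\rho_j$.

The function $b(0)w^{k-1}/b(w)$ has residue $\mathbf 1_{k=0}$ at $0$. Its residue at $\rho_j$ is $b(0)\rho_j^{k-1}/b'(\rho_j)=-c_j\rho_j^k$. Integrating over the unit circle bounds the modulus of the sum of the residues by $b(0)\le(1-\xi/2)^J$. This proves the second claim.

For the first claim, $1-\rho_l\rho_j\le2\xi$ and $|\rho_l-\rho_j|=\xi|l-j|/(2J)$. Hence
$$\sum_j|c_j|\le\sum_j\frac{(4J)^{J-1}}{(j-1)!\,(J-j)!}=\frac{(8J)^{J-1}}{(J-1)!}\le(8e)^J.\qquad\square$$

**Lemma 7.** *Let $0<\xi,\varepsilon\le1/2$ and $\varphi:\{\pm1\}^I\to[0,1]$. There is an estimator $Z$ that, given a centre $x$, evaluates $\varphi$ at $(2/\varepsilon)^{O(1/\xi)}$ points. Each point is obtained from $x$ by flipping coordinates independently with probability at most $\xi/2$. If $x$ is uniform, then $\mathbb E|Z-\mathbb E\varphi|\le\varepsilon$.*

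*Proof.* Take $J=\lceil(2/\xi)\ln(2/\varepsilon)\rceil$ and $R=\lceil(8e)^{2J}/\varepsilon^2\rceil$. Let $a_j$ be the average of $\varphi$ over $R$ independent samples, each obtained from $x$ with flip probability $(1-\rho_j)/2$. Put $Z=\sum_jc_ja_j$.

Write $\varphi=\sum_k\varphi_k$, where $\varphi_k$ is the degree-$k$ part of the Fourier expansion. Then $\mathbb E[a_j\mid x]=\sum_k\rho_j^k\varphi_k(x)$, so
$$\mathbb E[Z\mid x]-\mathbb E\varphi=\sum_k\Big(\sum_jc_j\rho_j^k-\mathbf 1_{k=0}\Big)\varphi_k(x).$$
The $\varphi_k$ are orthogonal. By Lemma 6, the right side has $L^2$ norm at most $e^{-\xi J/2}\|\varphi\|_2\le\varepsilon/2$.

The sampling error satisfies $\mathbb E\big|Z-\mathbb E[Z\mid x]\big|\le\sum_j|c_j|/(2\sqrt R)\le\varepsilon/2$. The number of evaluations is $JR=(2/\varepsilon)^{O(1/\xi)}$. $\square$

## 4. Proof of Theorem 1

For a function $G$ on a cube, with any range, let $\operatorname{Inf}_i(G)=\Pr_y[G(y)\ne G(y^i)]$. Suppose $G$ has a decision tree of depth at most $q$. At most $q$ coordinates are sensitive at any point, so $\sum_i\operatorname{Inf}_i(G)\le q$.

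We also use the inequality of O'Donnell, Saks, Schramm and Servedio ([OSSS], §3.2, with the discrete metric on the range). For independent uniform $y,y'$,
$$\Pr[G(y)\ne G(y')]\le\frac12\sum_i\Pr[\text{the tree reads }i]\,\operatorname{Inf}_i(G)\le\frac q2\max_i\operatorname{Inf}_i(G).\tag{1}$$

As in [BCD], we fix influential variables until $F$ is nearly constant. The difficulty is that all estimates must use the same centre. Lemma 7 needs that centre to be uniform, whereas the choice of variables could depend on it. We remove this dependence by comparing the estimates with random thresholds, a device used in replicable algorithms [ILPS].

### The adversary

Set
$$\tau=\frac\delta{12q},\qquad m=\Big\lceil\frac{4q}{\tau\delta}\Big\rceil,\qquad\varepsilon=\frac{\delta\tau}{4mN},\qquad\xi=\frac\eta2 .$$
Fix a partition $[N]=I_0\cup I_1\cup I_2$ with $|I_1|=|I_2|=\lfloor\alpha N/2\rfloor$. Choose $g\in\{\pm1\}^N$ uniformly, and put
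$$x=g^{I_0\cup I_2},\qquad z=g^{I_1\cup I_2}.$$
Then $x$ and $z$ differ exactly on $I_0\cup I_1$.

For $S\subseteq[N]$, let $[y]_S$ agree with $g$ on $S$ and with $y$ elsewhere. Let $F_S(y)=F([y]_S)$, viewed as a function of the coordinates outside $S$. It depends on $g$ only through $g_S$.

Start with $S=\emptyset$. In rounds $s=1,\dots,m$ do the following.

1. For each $i\notin S$, compute an estimate $Z_i$ of $\operatorname{Inf}_i(F_S)$. To do so, apply Lemma 7 to $\varphi(y)=\mathbf 1[F_S(y)\ne F_S(y^i)]$, with centre $x$ restricted to $[N]\setminus S$.
2. Draw a fresh uniform threshold $\theta_s\in[\tau,2\tau]$.
3. If some $Z_i\ge\theta_s$, add the least such $i$ to $S$. Otherwise leave the loop.

Finally, query $v=F([x]_S)$ and output $g$, $h=[z]_S$ and $v$.

The number of queries is at most $T=2mN(2/\varepsilon)^{O(1/\eta)}+1=(N\Lambda)^{O(1/\eta)}=\Lambda^{O(1/\eta)}$.

### The ideal run

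Define an *ideal run* with the same $g$ and the same thresholds, which uses the true influences in step 3. Its *history* at any time consists of the thresholds drawn, the coordinates selected, and the values of $g$ on those coordinates.

The ideal run inspects a coordinate of $g$ only after selecting it. Also, $x$ and $z$ are obtained from $g$ by negating fixed sets. Therefore:

> (∗) Given the history of the ideal run, each of $g$, $x$ and $z$ is uniformly distributed outside $S$.

We do not need these three points to be independent. We now bound four failure events by $\delta/4$ each.

**Step 1: the ideal run ends with $|S|<m$.** We use total influence as a potential, as in [BLT20]. Let $\Phi=\sum_{j\notin S}\operatorname{Inf}_j(F_S)\in[0,q]$.

When $i$ is selected, $g_i$ is uniform by (∗). Averaging $\operatorname{Inf}_j(F_{S\cup\{i\}})$ over $g_i$ gives $\operatorname{Inf}_j(F_S)$ for every remaining $j$. So $\Phi$ drops in expectation by $\operatorname{Inf}_i(F_S)\ge\tau$. Summing over rounds gives $\tau\,\mathbb E|S|\le q$ for the final $S$. Hence $\Pr[|S|=m]\le q/(\tau m)\le\delta/4$.

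**Step 2: the three tags agree in the ideal run.** Condition on a final history with $|S|<m$. All influences of $F_S$ are then below $2\tau$. By (1) and averaging, there is a tag $u$, determined by the history, with $\Pr_y[F_S(y)\ne u]\le q\tau$.

By (∗) and a union bound, $F_S(g)=F_S(z)=F_S(x)=u$ except with probability $3q\tau=\delta/4$. These three values are $F(g)$, $F(h)$ and $v$.

**Step 3: the real run equals the ideal run.** In each round of the ideal run, also compute the estimates $Z_i$, using the real run's sampling coins for that round, and ignore them. By (∗) and Lemma 7, given the history at the start of the round,
$$\mathbb E\,|Z_i-\operatorname{Inf}_i(F_S)|\le\varepsilon .$$
The threshold $\theta_s$ is independent of both numbers and has density $1/\tau$. So the tests $Z_i\ge\theta_s$ and $\operatorname{Inf}_i(F_S)\ge\theta_s$ disagree with probability at most $\varepsilon/\tau$.

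Over all rounds and coordinates, the probability of any disagreement is at most $mN\varepsilon/\tau=\delta/4$. If there is none, the two runs coincide, by induction on the round.

**Step 4: the distances are as claimed.** Each query agrees with $x$ outside three sets: the final $S$, at most one further coordinate $i$, and the coordinates flipped by the sampling noise.

The flip probability is at most $\eta/4$. By Hoeffding's inequality, every noise set has size at most $\eta N/2$, except with probability $Te^{-\eta^2N/8}$. We have $m=O(\Lambda^2)$, $\eta\ge1/\Lambda$ and $\ln(4T/\delta)=O(\Lambda\ln(N\Lambda))$. So for large enough $C$,
$$m+2\le\eta N/2\qquad\text{and}\qquad Te^{-\eta^2N/8}\le\delta/4 .$$

Outside this failure event, the three sets together contain at most $\eta N$ coordinates. Off these sets, the query differs from $g$ throughout $I_0\cup I_2$, and from $h$ throughout $I_0\cup I_1$. Both distances are therefore at least $1-\alpha/2-\eta$. Finally,
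$$H(g,h)=\frac{|(I_1\cup I_2)\setminus S|}{N}\ge\alpha-\frac{m+2}N\ge\alpha-\eta .$$
This proves Theorem 1. $\square$

## 5. Lower bounds

A *random view of length $\ell$* is the map
$$y(f)=(\sigma_1f(\omega_1),\dots,\sigma_\ell f(\omega_\ell)),$$
where the points $\omega_l\in\Omega$ and the signs $\sigma_l\in\{\pm1\}$ are independent and uniform.

For fixed $g$, the string $y(g)$ is uniform and independent of the points. For fixed $f$ and $g$, the string $y(f)$ is therefore obtained from $y(g)$ by flipping each coordinate independently with probability $H(f,g)$.

### Proof of Corollary 2

Suppose $\alpha<1$ and $\alpha+2\beta<2$. Choose a small constant $\eta$ with $\alpha+\eta\le1$ and $1-\alpha/2-3\eta/2\ge\beta$. Apply Theorem 1 with $\alpha+\eta$ in place of $\alpha$.

For the converse, let $F$ be a random view of length $q$. If $\alpha=1$, then $h=-g$, so $F(h)\ne F(g)$.

Now suppose $\alpha+2\beta\ge2$, and fix the adversary's coins. In a successful run, every query $f$ satisfies
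$$H(g,h)+H(f,g)+H(f,h)\ge2 .$$
The left side is twice the fraction of points at which $f,g,h$ are not all equal. So $f=-g$ wherever $g=h$. This includes all the $\omega_l$, because $F(g)=F(h)$. Thus all queries receive the same answer.

A successful output is therefore a fixed function of the first answer, or a constant if there are no queries. The first answer is independent of the $\omega_l$. A pair at distance at least $\alpha$ that is independent of the $\omega_l$ agrees on all of them with probability at most $(1-\alpha)^q$. This bounds the success probability for any number of queries, and it tends to 0 as $q$ grows. $\square$

### Proof of Theorem 3

We build $F$ from many components that rarely produce any output. A component that does so at the adversary's final message will usually have been silent on all of its queries.

Fix $\kappa'$ with $\kappa<\kappa'<\max\{1,\beta/(1-\beta)\}$.

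**Lemma 8.** *There are $w$ and $A\subseteq\{\pm1\}^w$, with $|A|\ge2$ and density $p_0<1$, such that the following holds. If $y$ is uniform and $y'$ is obtained from it by independent flips with probability $s\ge\beta$, then $\Pr[y\in A,\,y'\in A]\le p_0^{1+\kappa'}$.*

*Proof.* Suppose first that $\kappa'<1$. Take $w$ odd and $A=\{y:\prod_ly_l=1\}$, so $p_0=1/2$. The joint probability is
$$\frac{1+(1-2s)^w}4\le\frac{1+|1-2\beta|^w}4 .$$
This is at most $2^{-1-\kappa'}$ for large $w$.

Otherwise $1+\kappa'<1/a$, where $a=1-\beta$. Take $A=\{y:\sum_ly_l\ge tw\}$ for a small $t>0$. The standard binomial tail estimate gives
$$\lim_{w\to\infty}\frac1w\ln\frac1{p_0}=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)=\frac{t^2}2+O(t^4).$$

If $y,y'\in A$, then $\sum_l(y_l+y'_l)/2\ge tw$. These summands are independent, symmetric and $\{0,\pm1\}$-valued, and each is nonzero with probability at most $a$. The exponential moment bound with $\lambda=t/a$ gives
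$$\Pr[y,y'\in A]\le\exp\big(-w[\lambda t-a(\cosh\lambda-1)]\big)=\exp\Big(-w\Big[\frac{t^2}{2a}-O_a(t^4)\Big]\Big).$$
Since $1/a>1+\kappa'$, it suffices to take $t$ small and then $w$ large. $\square$

**The hard distribution.** Let $d$ be the largest integer with $p_0^{-d}\le(q/\delta)^{\kappa/\kappa'}$. Put
$$p=p_0^d,\qquad\ell=wd,\qquad k=\lceil5\delta/p\rceil .$$
A *component* $G$ takes a random view $y$ of length $\ell$. If $y(f)\in A^d$, it outputs $y(f)$, and we say it *fires* at $f$. Otherwise it outputs $\bot$.

Let $F=(G_1,\dots,G_k)$, with independent components. The number of points it evaluates is at most
$$k\ell\le\big(5q\,(q/\delta)^{\kappa/\kappa'-1}+1\big)\cdot O(\log(q/\delta)).$$
For large enough $c_1$, this is at most $q$, and $d$ is large enough that $p$, $(1-\alpha)^\ell$ and $2^{-d}$ are all at most $1/4$. In particular $5\delta\le kp\le1/2$.

For fixed $f,g,h$ and a fixed value $u$, a component has these properties.

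- It fires at $g$ with probability $p$.
- If $H(f,g)\ge\beta$, it fires at both $f$ and $g$ with probability at most $p^{1+\kappa'}$.
- If $H(g,h)\ge\alpha$, it fires at $g$ with $G(g)=G(h)$ with probability at most $p(1-\alpha)^\ell\le p/4$.
- It fires at $g$ with $G(g)=u$ with probability at most $2^{-\ell}=p/|A|^d\le p/4$.

**The adversary fails.** Fix a deterministic adversary making at most $T\le p^{-\kappa'}/4$ queries. Call an output *legal* if it meets the distance requirements relative to the queries made.

We may assume the output is legal for every sequence of answers. Indeed, stop the adversary just before any query after which no legal output would exist, and replace a missing or illegal output by a legal one. This changes only runs that would have failed.

For $M\subseteq[k]$, the *$M$-muted run* is the run in which the components in $M$ always answer $\bot$. Its queries and output are independent of those components. Let $E_j$ be the event that, for the queries and output of the $\{j\}$-muted run,

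1. $G_j$ fires at $g$;
2. $G_j$ fires at none of the queries;
3. $G_j(g)\ne G_j(h)$, or, in the forgery problem, $G_j(g)\ne v_j$.

The properties above give
$$\Pr[E_j]\ge p-Tp^{1+\kappa'}-p/4\ge p/2 .$$
On $E_j$, the real run coincides with the $\{j\}$-muted run, and it fails.

On $E_i\cap E_j$ with $i\ne j$, neither component fires at a query of the real run. The real run then coincides with the $\{i,j\}$-muted run, and both components fire at that run's output $g$. By independence, $\Pr[E_i\cap E_j]\le p^2$. Hence
$$\Pr[\text{failure}]\ge\frac{kp}2-\frac{(kp)^2}2\ge\frac{kp}4>\delta .$$

Averaging over coins gives the same bound for randomized adversaries, so each of them fails with probability more than $\delta$ on some $F$. Finally, $p^{-\kappa'}\ge p_0^{\kappa'}(q/\delta)^\kappa$ by the choice of $d$. We may therefore take $c_2=p_0^{\kappa'}/4$. $\square$

## 6. Proof of Theorem 4

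The proof is an algorithmic version of Nisan's argument with disjoint sensitive blocks [Nis].

Identify $B\subseteq[N]$ with the message obtained from $x$ by negating the blocks in $B$. Let $P(B)$ be the set of at most $q$ blocks that $F$ reads on this message. If $B'$ agrees with $B$ on $P(B)$, then $F(B')=F(B)$.

Query $F(\emptyset)=F(x)$, and call $B$ *bad* if $F(B)\ne F(\emptyset)$. Every bad set meets $P(\emptyset)$.

**Shrinking a bad set.** While $|B|\ge2q$, make the following *trial*. Choose a uniform $D\subseteq B$ of size $\lfloor|B|/(2q)\rfloor$ and query $B\setminus D$. If it is bad, the trial succeeds and $B\setminus D$ replaces $B$.

The set $D$ misses $P(B)$ with probability at least $1/2$. So each trial succeeds with conditional probability at least $1/2$. A success multiplies $|B|$ by at most $1-1/(4q)$. Bad sets are nonempty, so there are at most $4q\ln N$ successes. The result is a bad set of size less than $2q$.

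**The process.** Start with $S=\emptyset$ and consider $R=\lceil4q/\delta\rceil$ rounds. In each round, draw and query a uniform $B\subseteq[N]\setminus S$. If it is bad, shrink it and add the result to $S$.

The sets added are disjoint, and each meets $P(\emptyset)$. So at most $q$ rounds draw a bad set, and $|S|\le2q^2\le\eta N$.

In total there are at most $W=\lceil4q^2\ln N\rceil$ successful trials. By Hoeffding's inequality, the number of trials reaches $4W$ with probability at most $e^{-W/2}\le\delta/4$.

**The adversary.** Choose $j\in[R]$ uniformly and run the first $j-1$ rounds, aborting if $4W$ trials are reached. Draw the set $B$ of round $j$, but do not query it. Output
$$g=B,\qquad h=[N]\setminus(S\cup B).$$
This uses at most $T=1+R+4W=O(q^2\log\Lambda+q/\delta)$ queries.

In the process without aborts, at most $q$ of the $R$ draws are bad. So $g$ is bad with probability at most $q/R\le\delta/4$. The same bound holds for $h$, which has the same distribution given the earlier rounds. Also $H(g,h)=1-|S|/N\ge1-\eta$.

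Given the earlier rounds, each of $g,h$ is uniform outside $S$. Its expected distance from any query is thus at least $(1-\eta)/2$. By Hoeffding's inequality, all these distances are at least $1/2-\eta$, except with probability $2Te^{-\eta^2N/2}\le\delta/4$. The four failure probabilities sum to at most $\delta$. $\square$

## 7. Proof of Theorem 5

If the verifier is deterministic, apply Theorem 4 to its decision as a function of the message, with the key and an honest tag fixed. This gives forgeries at distance $1/2-\eta$ even from the verification queries.

For general verifiers we use a Metropolis walk. Random-walk attacks appear in work on watermark removal [ZEF+], under a mixing assumption. We need no mixing, and instead use the monotonicity of relative entropy, as in the study of locally stationary distributions [LMRRW].

Put $\lambda=3L/\delta$, and let $N$ be the least power of two with $N\ge96\lambda q^2/(\eta^2\delta)$. The hypothesis ensures $N\le2^r$.

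For a fixed key and tag, let $p(y)$ be the probability that the verifier accepts $y\in\{\pm1\}^N$. By [BBC+], the acceptance probability of a $q$-query quantum algorithm is a polynomial of degree at most $2q$ in its input. This includes randomized algorithms. The following consequence is standard; compare [NS].

**Lemma 9.** *For every $y$, $\sum_i|p(y^i)-p(y)|\le8q^2$.*

*Proof.* Let $I=\{i:p(y^i)\ge p(y)\}$. Let $u(s)$ be the expectation of $p$ after flipping each coordinate of $y$ in $I$ independently with probability $s$. Then $u$ is a polynomial of degree at most $2q$ that maps $[0,1]$ into $[0,1]$. Markov's inequality for polynomials gives
$$\sum_{i\in I}\big(p(y^i)-p(y)\big)=u'(0)\le(2q)^2 .$$
The same argument bounds the absolute value of the sum over $i\notin I$. $\square$

**The walk.** Choose $f\in\{\pm1\}^N$ uniformly and request its tag $t$. Let $p$ be the acceptance function for the secret key and this tag. Assume for now that $p$ can be evaluated exactly.

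Choose an independent uniform ordering of $[N]$ and start at $y=f$. For each of the first $\lceil(1-\eta/2)N\rceil$ coordinates $i$ in this ordering, replace $y$ by $y^i$ with probability
$$\min\{1,\ e^{\lambda(p(y^i)-p(y))}\}.$$
Output the final point $g$.

**The walk travels far.** At every step, given the past, $i$ is uniform among more than $\eta N/2$ unused coordinates. The move is refused with probability at most $\lambda|p(y^i)-p(y)|$. By Lemma 9, this averages to at most $16\lambda q^2/(\eta N)$.

The expected number of refusals is therefore at most $16\lambda q^2/\eta$. The number exceeds $\eta N/2$ with probability at most $32\lambda q^2/(\eta^2N)\le\delta/3$. Otherwise $H(f,g)\ge1-\eta$.

**The walk nearly preserves acceptance.** Condition on the key, the tag and the ordering. Let $\mu$ and $\nu$ be the conditional laws of $f$ and $g$. Let $U$ be the uniform distribution, and let $\pi(y)\propto e^{\lambda p(y)}$.

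Each step satisfies detailed balance for $\pi$, so it preserves $\pi$. By data processing, $D(\nu\|\pi)\le D(\mu\|\pi)$, where $D$ is relative entropy in nats. For any distribution $\zeta$,
$$D(\zeta\|\pi)=D(\zeta\|U)-\lambda\,\mathbb E_\zeta p+\ln\mathbb E_Ue^{\lambda p}.$$
Since $D(\nu\|U)\ge0$, we obtain
$$\mathbb E_\nu p\ge\mathbb E_\mu p-D(\mu\|U)/\lambda .$$

Now average over the conditioning. The message $f$ is uniform and independent of the key, and the ordering is independent of the message, key and tag. So the average of $D(\mu\|U)$ is the mutual information $I(f;t\mid\text{key})\le L\ln2$. The average of $\mathbb E_\mu p$ is at least $c$. Hence $(g,t)$ is accepted with probability at least $c-\delta/3$.

**Using the verification oracle.** At each step, estimate $p(y)$ and $p(y^i)$ from $R=\lceil(3N\lambda/\delta)^2\rceil$ verification queries each. The estimated difference has expected absolute error at most $1/\sqrt R$.

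The function $u\mapsto\min\{1,e^{\lambda u}\}$ is $\lambda$-Lipschitz. So the exact and estimated walks can be coupled to agree except with probability $N\lambda/\sqrt R\le\delta/3$. The attack makes at most $2NR$ verification queries and succeeds with probability at least $c-\delta$. $\square$

**Remark (verification queries are necessary).** Assume pseudorandom functions exist, and let $\Psi_1,\Psi_2$ be independently keyed ones. To tag $f$, choose a random $n$-bit nonce $a$ and set $\omega_l=\Psi_1(a,l)\in\Omega$ for $l\in[q]$. Output $a$ and the $n$-bit value $\Psi_2(a,f(\omega_1),\dots,f(\omega_q))$. The verifier recomputes this value.

Replace $\Psi_1,\Psi_2$ by random functions. After $T$ tag queries the nonces are distinct, except with probability $T^22^{-n}$. In that case the tags are independent of all the points $\omega_l$.

Consider a forgery at distance at least $\beta$ from every tagged message. To be accepted, it must either agree at all $q$ points with the message tagged under its nonce, or guess a fresh value of $\Psi_2$. This has probability at most $(1-\beta)^q+2^{-n}$, which is negligible for $q=n$ and constant $\beta>0$. So without verification queries, randomized schemes can resist black-box forgery at every constant distance.

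## 8. What remains open

Three questions are not settled here.

1. For $\beta>1/2$, the exponent of forgery is determined only up to a constant factor.
2. For $\beta<1/2$ and small constant $\delta$, the query complexity lies between $q^{1-o(1)}$ and $O(q^2\log q)$.
3. For randomized verifiers, I do not know whether the forgery can also be kept far from all verification queries.
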